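# A short proof of the Liu–Zhang approximation theorem for Calabi–Yau metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang gave a terminating algorithm that approximates the Ricci-flat metrics on compact families of quartic K3 surfaces and quintic threefolds by polynomial Kähler metrics, with prescribed pointwise error and convergence in every $C^r$ norm. We give a much shorter proof. It needs no Sobolev or Poincaré inequality, no diameter or eigenvalue bound, no Moser iteration and no explicit bound for the potential. These are replaced by one elementary mean value inequality and a continuity argument. The resulting stopping rule is a closed formula, the same for all smooth Calabi–Yau hypersurfaces of a given dimension.

## 1. Introduction

### The theorem

Let $d\ge4$ and $n=d-2$. Put
$$F_t(Z)=\sum_{k=0}^{d-1}Z_k^d+\sum_{|I|=d}t_IZ^I,\qquad X_t=\{F_t=0\}\subset\mathbb P^{d-1}.$$
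Let $U$ be the open set of parameters $t$ for which $dF_t$ has no zero on $\mathbb C^d\setminus\{0\}$. For $t\in U$, the hypersurface $X_t$ is smooth and connected. Let $\omega_t$ be the restriction of $\omega_{FS}=i\partial\bar\partial\log|Z|^2$, let $g_t$ be its Riemannian metric, and let $\beta_t\in[\omega_t]$ be the Ricci-flat Kähler form.

For a real $(1,1)$-form $\eta$, let $\|\eta\|$ be the supremum over $X_t$ of the absolute values of its eigenvalues relative to $\omega_t$. For a tensor $T$, put $\|T\|_{C^r}=\max_{k\le r}\sup_{X_t}|\nabla^kT|$, using $g_t$ and its Levi-Civita connection.

Write $\Pi=ZZ^*/|Z|^2$. A *rational polynomial* $P(t,\Pi)$ is a polynomial over $\mathbb Q$ in the real and imaginary parts of the entries of $t$ and $\Pi$. It defines the form
$$\alpha_{P,t}=\omega_t+i\partial\bar\partial P(t,\Pi)\quad\text{on }X_t.$$

**Theorem 1.** *Let $B\subset U$ be a compact set, given by a first-order formula over $\mathbb R$ with rational coefficients. There is an explicit algorithm which, for each integer $j\ge1$, returns after finitely many steps a rational polynomial $P_j$ such that the forms $\alpha_{j,t}=\alpha_{P_j,t}$, $t\in B$, are Kähler and*
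$$\sup_{t\in B}\max\bigl\{\|\alpha_{j,t}-\beta_t\|,\ \|\operatorname{Ric}(\alpha_{j,t})\|\bigr\}<2^{-j}.\tag{1}$$
*For each integer $r\ge0$ there are $C_r$ and $J_r$, depending only on $d$, $B$ and $r$, such that*
$$\sup_{t\in B}\|\alpha_{j,t}-\beta_t\|_{C^r}\le C_r2^{-j}\qquad(j\ge J_r).\tag{2}$$

The main approximation theorem of Liu and Zhang [LZ, "Uniform smooth approximation"] is the case $d\in\{4,5\}$ and $B=B_d$, where
$$B_4=\Bigl\{\sum|t_I|\le\tfrac18\Bigr\},\qquad B_5=\Bigl\{\sum|t_I|\le\tfrac1{16}\Bigr\}.$$
These sets satisfy our hypotheses. They are compact, and are given by first-order formulas after introducing variables $s_I\ge0$ with $s_I^2=|t_I|^2$. They lie in $U$, because $|Z_a|=\max_k|Z_k|=1$ implies $|\partial_aF_t|\ge d-d\sum|t_I|>0$. Taking $B$ to be a point gives their corollary for a single hypersurface with algebraic coefficients.

### Previous work

The metric $\beta_t$ exists by Yau's theorem [Y]. Approximation by algebraic metrics goes back to Tian [Ti], and was made numerical by Donaldson [D]. The difficulty in Theorem 1 is to know when to stop: one must certify that a given metric is close to $\beta_t$ without knowing $\beta_t$.

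Douglas, Platt, Qi and Barbosa [DPQB, §3.1] show that a small volume-form error in a Hölder norm suffices, but their threshold is not explicit. Douglas, Gómez-Serrano, Lehmann, Platt and Qi [DGLPQ] certify one very accurate metric on the Fermat quartic. They use explicit bounds for an atlas, the diameter, the spectral gap and the inverse Laplacian.

The only earlier proof of the approximation theorem that I know is the one in [LZ]. Its stopping rule is built in Sections 4 and 5 there, from six steps:

1. an explicit Sobolev constant, derived from Brendle's inequality;
2. a Li–Yau estimate for the first eigenvalue;
3. a separate search through rational atlases and spanning trees, to bound diameter and Ricci curvature over the family;
4. a Moser iteration for the Monge–Ampère potential;
5. a transfer of the Sobolev and Poincaré constants to the candidate metric;
6. a Chern–Lu estimate weighted by the potential.

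### What is new

We replace these six steps by the following result, proved in Sections 3 and 4. Here $R_\alpha$ is the density of $\alpha^n/n!$ with respect to the holomorphic volume form, as defined in Section 2.

**Theorem 2 (stopping rule).** *Let $X\subset\mathbb P^{d-1}$ be any smooth hypersurface of degree $d\ge4$. Let $\omega=\omega_{FS}|_X$, and let $\beta\in[\omega]$ be Ricci-flat. Suppose that $M\ge2d^2$ and that a Kähler form $\alpha\in[\omega]$ satisfies*
$$M^{-1}\omega\le\alpha\le M\omega,\qquad \operatorname{Bisec}(\alpha)\le M,\qquad \operatorname{Ric}(\alpha)\ge-\omega,\qquad \frac{\max R_\alpha}{\min R_\alpha}\le1+M^{-30d}.$$
*Then $\|\alpha-\beta\|<1/M$.*

The idea is to estimate the trace directly, without passing through the potential. Join $\alpha$ to $\beta$ by the usual continuity path $\gamma_\tau$. If the volume error is at most $\delta$, then $v=\operatorname{tr}_{\gamma_\tau}\alpha-n+\delta$ is nonnegative, and its mean is exactly $\delta$ for cohomological reasons. While $v$ is small, a mean value inequality shows that it is much smaller still. So it stays small along the whole path.

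The outer scheme in Section 5 is that of [LZ]: enumerate polynomials, test them by real quantifier elimination, and obtain higher derivatives from the implicit function theorem. The Chern–Lu formula and the function $\lambda-1-\log\lambda$ are also used there. The cohomological identity for the trace is used for integral estimates in [LZ] and [GSS].

Our proofs of Theorems 1 and 2 use no result of [LZ]. Beyond textbook geometry and analysis, they use only the theorems of Yau and Tarski, both of which [LZ] also needs. No constant from the proof of Yau's theorem enters. As in [LZ], we give no bound on the running time.

The paper [LZ] also contains a logically independent, computer-assisted theorem about two particular tables of coefficients. I do not replace that computation. The appendix shortens and sharpens the analytic part of its proof.

## 2. Standard facts

We drop the index $t$ when it is fixed.

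**Charts and volume density.** For $a\ne b$, consider the part of $X_t$ where $Z_a=1$ and $\partial_bF_t\ne0$. These sets cover $X_t$, by Euler's identity. On each of them the $Z_k$ with $k\ne a,b$ are local coordinates, with coordinate vector fields
$$D_k=\partial_k-(\partial_kF_t/\partial_bF_t)\,\partial_b.$$
The Poincaré residue $\Omega=\pm\bigwedge_{k\ne a,b}dZ_k/\partial_bF_t$ is a global nowhere vanishing holomorphic $n$-form. For $\alpha=i\sum h_{k\bar l}\,dZ_k\wedge d\bar Z_l$, put
$$R_\alpha=\frac{\alpha^n/n!}{i^{n^2}\Omega\wedge\bar\Omega}=|\partial_bF_t|^2\det h.\tag{3}$$
If $\alpha$ is Kähler, then $\operatorname{Ric}(\alpha)=-i\partial\bar\partial\log R_\alpha$. In particular, $R_\beta$ is constant.

**Conventions.** The curvature of $\alpha$ is
$$\operatorname{Rm}_{k\bar lp\bar q}=-\partial_k\partial_{\bar l}h_{p\bar q}+h^{a\bar b}\,\partial_kh_{p\bar b}\,\partial_{\bar l}h_{a\bar q}.\tag{4}$$
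The bound $\operatorname{Bisec}(\alpha)\le M$ means $\operatorname{Rm}(\xi,\bar\xi,\zeta,\bar\zeta)\le M|\xi|_\alpha^2|\zeta|_\alpha^2$ for all $(1,0)$-vectors $\xi,\zeta$.

For a Kähler form $\gamma$, put $\Delta_\gamma u=\operatorname{tr}_\gamma i\partial\bar\partial u$ and $d\mu_\gamma=\gamma^n/\int_X\gamma^n$. We take $g=\omega(\cdot,J\cdot)$. Its volume form is $\omega^n/n!$, and $\int_X\omega^n=d(2\pi)^n$. We will use the identity
$$(i\partial\bar\partial u)(V,JV)=\tfrac12\bigl(\nabla^2u(V,V)+\nabla^2u(JV,JV)\bigr).\tag{5}$$

**Yau's theorem** [Y]. For each smooth real function $f$ on $X_t$, there is a unique Kähler form $\gamma\in[\omega_t]$ for which $\log R_\gamma-f$ is constant.

**Tarski's theorem** [Ta]. There is an algorithm that decides every first-order sentence over $\mathbb R$ built from polynomial equalities and inequalities with rational coefficients.

We also need the usual smooth dependence of Yau's solution on the data. Let $\mathcal X=\{(t,x):t\in U,\ x\in X_t\}$.

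**Lemma 3.**

(a) *There is a smooth function $\psi$ on $\mathcal X$ with $\beta_t=\omega_t+i\partial\bar\partial\psi_t$.*

(b) *Fix $t$ and a smooth $f$. The Kähler form $\gamma_\tau\in[\omega_t]$ with $\log R_{\gamma_\tau}-\tau f$ constant depends continuously on $\tau$ in $C^0$.*

(c) *For compact $B\subset U$ and $r\ge0$, there are $\rho_r>0$ and $C_r$ such that, for all $t\in B$, all Kähler $\alpha\in[\omega_t]$ and all $c\in\mathbb R$,*
$$\|\log R_\alpha-c\|_{C^{r+1}}\le\varepsilon\le\rho_r\quad\Longrightarrow\quad\|\alpha-\beta_t\|_{C^r}\le C_r\varepsilon.$$

*Proof.* The projection $\mathcal X\to U$ is a proper submersion, so near any $t_0$ we may identify the fibres smoothly. On the open set where $\omega_t+i\partial\bar\partial u>0$, define
$$G_t(u)=\log R_{\omega_t+i\partial\bar\partial u}+\int_{X_t}u\,\omega_t^n.$$
This is a smooth function of $t$ and $u\in C^{r+2,1/2}$, with values in $C^{r,1/2}$.

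By Yau's theorem, every smooth $f$ equals $G_t(u)$ for some smooth $u$; the additive constant is adjusted by adding a constant to $u$. The map $G_t$ is also injective. Indeed, if $G_t(u)=G_t(u')$, then $w=u-u'$ solves a linear elliptic equation $a^{k\bar l}w_{k\bar l}=\text{const}$ with continuous coefficients. The strong maximum principle makes $w$ constant, and the integral term then makes it zero.

At a smooth $u$, the derivative of $G_t$ is $w\mapsto\Delta_{\omega_t+i\partial\bar\partial u}w+\int w\,\omega_t^n$. This is an isomorphism by Schauder theory. By the implicit function theorem, $(t,f)\mapsto G_t^{-1}(f)$ is defined and smooth near each $(t_0,f_0)$ with $f_0$ smooth.

Since $r$ is arbitrary, $\psi_t=G_t^{-1}(0)$ proves (a). The potentials $G_t^{-1}(\tau f)$ prove (b). For (c), note that
$$\alpha-\beta_t=i\partial\bar\partial\bigl(G_t^{-1}(\log R_\alpha-c)-G_t^{-1}(0)\bigr).$$
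The inverse is Lipschitz near each $(t_0,0)$, and the $C^{r+1}$ norm controls the $C^{r,1/2}$ norm, locally uniformly in $t$. Finitely many such neighbourhoods cover $B$. ∎

The constants in (c) are not explicit, and the algorithm does not use them.

## 3. A mean value inequality

The proof below is an Alexandrov–Bakelman–Pucci contact-set argument, in the spirit of Savin's measure estimate [S]. The map on the normal bundle is the one used by Brendle [B].

**Lemma 4.** *Let $X$ and $\omega$ be as in Theorem 2. Let $L\ge4d$, and let $\gamma\in[\omega]$ be Kähler with $L^{-1}\omega\le\gamma\le L\omega$. If $v$ is smooth, $0\le v\le1$ and $\Delta_\gamma v\ge-L$, then*
$$\max_Xv\le L^4\Bigl(\int_Xv\,d\mu_\gamma\Bigr)^{1/(2n+1)}.$$

*Proof.* Let $\mathcal H$ be the space of Hermitian $d\times d$ matrices, with inner product $\operatorname{tr}(AA')$. Its real dimension is $N=d^2$. For $A\in\mathcal H$, put $\ell_A=\langle A,\Pi\rangle=Z^*AZ/|Z|^2$. At $Z=(1,w)$ we have
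$$\ell_A=A_{00}+2\operatorname{Re}\sum_kA_{0k}w_k+\sum_{k,l}(A_{kl}-A_{00}\delta_{kl})\bar w_kw_l+O(|w|^3).$$
By unitary invariance, the linear term shows that $\Pi$ embeds $(X,g)$ isometrically in $\mathcal H$. The identity $|\Pi|=1$ and the quadratic term give
$$|\ell_A|\le|A|,\qquad i\partial\bar\partial\ell_A\ge-2|A|\,\omega.\tag{6}$$

We may assume $m=\max v>0$. Put $a=m/4$ and $E=\{v\ge m/2\}$. We bound the volume of $E$ from below.

*The contact set.* On the normal bundle of $X$ in $\mathcal H$, define
$$\Phi(x,\nu)=\nu-\nabla v(x)\in\mathcal H.$$
Thus $\Phi(x,\nu)=A$ exactly when $x$ is a critical point of $v+\ell_A$ and $\nu$ is the normal part of $A$.

Let $\Gamma$ be the compact set of pairs $(x,\nu)$ such that $A=\Phi(x,\nu)$ has $|A|\le a$ and $x$ is a global maximum point of $v+\ell_A$. Every $v+\ell_A$ has a maximum, so $\Phi(\Gamma)$ is the whole ball $\{|A|\le a\}$. On $\Gamma$ we have $|\nu|\le a$. We also have $v(x)\ge m-2a$ by (6), so $x\in E$.

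*The Jacobian.* Fix $(x,\nu)\in\Gamma$ and $A=\Phi(x,\nu)$. The differential of $\Phi$ is the identity on the normal fibre. In the directions along $X$, its tangential block is
$$H=-\nabla^2v-\langle\nu,\mathrm{II}\rangle=-\nabla^2(v+\ell_A)(x)\ge0,$$
where $\mathrm{II}$ is the second fundamental form. So the differential is block triangular, with determinant $\det H$.

By (5), the form $\theta=-i\partial\bar\partial(v+\ell_A)$ is nonnegative at $x$, and $\operatorname{tr}H=2\operatorname{tr}_\omega\theta$. Using (6), $a\le1/4$ and $n\ge2$, we get
$$\operatorname{tr}H\le2L\operatorname{tr}_\gamma\theta\le2L\,(L+2a\,nL)\le2nL^2.$$
The arithmetic–geometric mean inequality for the $2n$ eigenvalues of $H$ gives $\det H\le L^{4n}$.

*Comparison of volumes.* Let $b_k$ be the volume of the unit ball in $\mathbb R^k$. The area formula for $\Phi$ on $\Gamma$ gives
$$b_Na^N\le L^{4n}\operatorname{vol}_g(E)\,b_{N-2n}\,a^{N-2n}.$$
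Since $b_k/b_{k-2}=2\pi/k\ge2\pi/d^2$ for $2\le k\le N$, it follows that
$$\operatorname{vol}_g(E)\ge(2\pi)^n\Bigl(\frac m{4dL^2}\Bigr)^{2n}\ge(2\pi)^n\Bigl(\frac m{L^3}\Bigr)^{2n}.$$
Finally, $\gamma^n\ge L^{-n}\omega^n$ and $\int\gamma^n=d(2\pi)^n$. Hence
$$\int_Xv\,d\mu_\gamma\ge\frac m2\cdot\frac{n!\operatorname{vol}_g(E)}{L^n\,d(2\pi)^n}\ge\frac{m^{2n+1}}{L^{7n+1}}\ge\Bigl(\frac m{L^4}\Bigr)^{2n+1}.\qquad∎$$

## 4. Proof of Theorem 2

Put $\delta=M^{-30d}$ and $f=\log R_\alpha$, so that $\max f-\min f\le\delta$. For $0\le\tau\le1$, let $\gamma_\tau$ be the path in Lemma 3(b). Then $\gamma_0=\beta$, $\gamma_1=\alpha$, and
$$\operatorname{Ric}(\gamma_\tau)=\tau\operatorname{Ric}(\alpha)\ge-\omega\ge-M\alpha.\tag{7}$$
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\alpha$ relative to $\gamma_\tau$. Put
$$s=\operatorname{tr}_{\gamma_\tau}\alpha=\sum_k\lambda_k,\qquad v_\tau=s-n+\delta.$$
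We need three facts about $v_\tau$.

**Its mean is $\delta$.** The forms $\alpha$ and $\gamma_\tau$ are cohomologous, so $\int s\,\gamma_\tau^n=n\int\alpha\wedge\gamma_\tau^{n-1}=n\int\gamma_\tau^n$. Thus
$$\int_Xv_\tau\,d\mu_{\gamma_\tau}=\delta.\tag{8}$$

**It controls the eigenvalues.** The function
$$\sum_k\log\lambda_k=\log(\alpha^n/\gamma_\tau^n)=(1-\tau)f+\text{const}$$
has oscillation at most $\delta$. It is nonnegative somewhere, because the total volumes agree. So it is at least $-\delta$ everywhere. Since $\log\lambda\le2(\sqrt\lambda-1)$, we obtain
$$v_\tau\ge\sum_k(\lambda_k-1-\log\lambda_k)\ge\sum_k(\sqrt{\lambda_k}-1)^2.\tag{9}$$

**Its Laplacian has a lower bound.** This is the Chern–Lu computation [C, L]. At a given point, take holomorphic normal coordinates for $\gamma_\tau$ in which the matrix $h$ of $\alpha$ is diagonal. Differentiating the trace twice gives
$$\Delta_{\gamma_\tau}s=\sum_k\lambda_k\operatorname{Ric}(\gamma_\tau)_{k\bar k}+\sum_{k,l}\partial_l\partial_{\bar l}h_{k\bar k}.$$
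By (7), the first sum is at least $-M\sum\lambda_k^2$. By (4), $\partial_l\partial_{\bar l}h_{k\bar k}\ge-\operatorname{Rm}_{l\bar lk\bar k}\ge-M\lambda_k\lambda_l$. Therefore
$$\Delta_{\gamma_\tau}v_\tau\ge-2Ms^2.\tag{10}$$

**The continuity argument.** The function $m(\tau)=\max_Xv_\tau$ is continuous, and $m(1)=\delta<M^{-6}$. Suppose that $m(\tau)=M^{-6}$ for some $\tau$. Then $s<d$, and (9) gives $\frac12\le\lambda_k\le2$. Using (10) and $M\ge2d^2$, we find
$$M^{-2}\omega\le\gamma_\tau\le M^2\omega,\qquad 0\le v_\tau\le1,\qquad \Delta_{\gamma_\tau}v_\tau\ge-M^2.$$
Lemma 4 with $L=M^2$, together with (8) and $2n+1<2d$, now gives
$$M^{-6}\le M^8\,\delta^{1/(2n+1)}<M^8M^{-15}=M^{-7}.$$
This is a contradiction. Hence $m(0)<M^{-6}$.

By (9), the eigenvalues of $\alpha$ relative to $\beta$ satisfy $|\sqrt{\lambda_k}-1|<M^{-3}$. It follows that $|1-\lambda_k^{-1}|\le3M^{-3}$, and so
$$\pm(\alpha-\beta)\le3M^{-3}\alpha\le3M^{-2}\omega.$$
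Since $M>3$, this proves $\|\alpha-\beta\|<1/M$. ∎

## 5. Proof of Theorem 1

**The algorithm.** Given $j$, enumerate all pairs $(P,M)$, where $P$ is a rational polynomial and $M>\max\{2^j,2d^2\}$ is an integer. Stop at the first pair for which $\alpha=\alpha_{P,t}$ passes the following tests for every $t\in B$, and return $P_j=P$.

- **(T1)** $M^{-1}\omega_t\le\alpha\le M\omega_t$ and $\operatorname{Bisec}(\alpha)\le M$.
- **(T2)** $R_\alpha(x)\le(1+M^{-30d})R_\alpha(y)$ for all $x,y\in X_t$.
- **(T3)** $|\nabla^k\log R_\alpha|\le1/M$ on $X_t$ for $1\le k\le j+1$.

**The tests are decidable.** In the charts of Section 2, the matrix of $\alpha$ is
$$h_{k\bar l}=D_k\bar D_l(\log|Z|^2+P).$$
Its entries are explicit rational functions over $\mathbb Q(i)$ of the real and imaginary parts of $t$ and $Z$. Taking $P=0$ gives the same for $g_t$ and its Christoffel symbols. By (3) and (4), the same holds for $R_\alpha$, the curvature of $\alpha$, and $|\nabla^k\log R_\alpha|^2$ for $k\ge1$.

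Check the two-sided bound in (T1) first. Once it holds, no denominator in the other tests vanishes. Clear denominators by multiplying by their squared moduli. Each test then becomes a finite list of polynomial inequalities over $\mathbb Q$, quantified over $t\in B$, points in the charts, and tangent vectors. Tarski's theorem decides them.

**The search stops.** By Lemma 3(a) and compactness, we can fix an integer $M>\max\{2^j,2d^2\}$ with
$$\frac2M\,\omega_t\le\beta_t\le\frac M2\,\omega_t,\qquad\operatorname{Bisec}(\beta_t)\le\frac M2\qquad(t\in B).$$
Since $R_{\beta_t}$ is constant on each fibre, the forms $\beta_t$ satisfy (T1)–(T3) with a margin that is uniform in $t\in B$.

The map $(t,\Pi)$ embeds $\mathcal X$ in a Euclidean space. Near the compact part of $\mathcal X$ over $B$, the function $\psi$ is the restriction of a smooth function on that space. By the Weierstrass theorem with derivatives, this function is a $C^{j+3}$ limit of polynomials $Q_p$ on any closed box. We may take their coefficients to be rational.

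Then $\alpha_{Q_p,t}\to\beta_t$ in $C^{j+1}$, uniformly for $t\in B$. Since $j+1\ge2$, the tests involve at most $j+1$ derivatives of the metric. So $(Q_p,M)$ passes for large $p$.

**The output satisfies (1).** Let $(P_j,M)$ be the accepted pair, and put $\alpha=\alpha_{j,t}$. This form is Kähler by (T1). By (5) and (T3),
$$\|\operatorname{Ric}(\alpha)\|\le\sup_{X_t}|\nabla^2\log R_\alpha|\le1/M.$$
In particular, $\operatorname{Ric}(\alpha)\ge-\omega_t$. Theorem 2 now gives $\|\alpha-\beta_t\|<1/M$. Since $1/M<2^{-j}$ and $M$ does not depend on $t$, this proves (1).

**The output satisfies (2).** Let $c=\min_{X_t}\log R_\alpha$. By (T2) and (T3),
$$\|\log R_\alpha-c\|_{C^{j+1}}\le2^{-j}.$$
Choose an integer $J_r\ge\max\{1,r\}$ with $2^{-J_r}\le\rho_r$. For $j\ge J_r$, Lemma 3(c) with $\varepsilon=2^{-j}$ gives (2). ∎

## Appendix. The two explicit potentials

This appendix is independent of the proofs above.

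Liu and Zhang list one polynomial $P$ on the Fermat quartic and one on the Fermat quintic. For $\alpha=\omega+i\partial\bar\partial P$, they verify by computer [LZ, Lemma 3.1] that $R_\alpha$ lies in $[1.667,1.674]$ and $[0.537,0.556]$, respectively. They deduce that $\alpha$ is Kähler and that
$$\max_{\gamma\in\{\alpha,\beta\}}\int_X|\alpha-\beta|_\gamma\,d\mu_\gamma\tag{11}$$
is less than $0.003$ and $0.031$, respectively. Here $|\eta|_\gamma$ is the Euclidean norm of the vector of eigenvalues of $\eta$ relative to $\gamma$. I have not rechecked the computation. The deduction can be made as follows.

**Proposition 5.** *Let $\alpha,\beta$ be cohomologous Kähler forms on a compact complex manifold of dimension $n\in\{2,3\}$. Put $q=\beta^n/\alpha^n$, and suppose $\rho=\max q/\min q\le25/24$. Then*
$$\int|\alpha-\beta|_\alpha\,d\mu_\alpha\le c_n(\rho-1),\qquad c_2=0.54,\quad c_3=0.68.$$

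*Proof.* All integrals are against $\mu_\alpha$. Let $\lambda_k$ be the eigenvalues of $\beta$ relative to $\alpha$, with sum $s$. Cohomology gives $\int s=n$ and $\int q=1$. Hence $q\ge0.96$, $s>1$, and $\int(q-1)^2\le(\rho-1)^2/4$.

Put $h(q)=\sqrt{(n-1)(nq^{2/n}-1)}$. By the arithmetic–geometric mean inequality,
$$|\alpha-\beta|_\alpha^2=(s-1)^2+n-1-2\sum_{k<l}\lambda_k\lambda_l\le(s-1)^2-h^2.$$
In particular $h\le s-1$, and Cauchy–Schwarz gives
$$\Bigl(\int|\alpha-\beta|_\alpha\Bigr)^2\le\int(s-1-h)\int(s-1+h)\le2(n-1)\Bigl(n-1-\int h\Bigr).$$
We have $h(1)=n-1$ and
$$-h''=h^{-3}\quad(n=2),\qquad -h''=\tfrac23q^{-4/3}h^{-1}+4q^{-2/3}h^{-3}\quad(n=3).$$
Both expressions decrease in $q$. At $q=0.96$ they are less than $\kappa_2=1.14$ and $\kappa_3=0.91$, respectively. Taylor's formula at $q=1$ gives $n-1-\int h\le\kappa_n(\rho-1)^2/8$. The claim follows because $\frac12\sqrt{(n-1)\kappa_n}<c_n$. ∎

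Now grant the computed density bounds. The form $\alpha$ is positive at a minimum of $P$ and is nowhere degenerate, so it is Kähler by connectedness. Apply Proposition 5 in both directions, with $\rho-1\le7/1667$ on the quartic and $\rho-1\le19/537$ on the quintic. This bounds (11) by $0.0023$ and $0.025$, respectively.
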